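\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ce}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\vf}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\dm}{\diamond}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Tor}{Tor}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The fundamental principle in white noise analysis}
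\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[\ce]_u\subset(L^2)\subset[\ce]_u^*$ be the Gel'fand triple of a growth
function $u$, and let $P(D)$ be any finite matrix of constant coefficient
differential operators on white noise space, each of which may involve
infinitely many variables. We prove the Ehrenpreis--Palamodov fundamental
principle for $P(D)$. The $S$-transform characterization theorem extends to
the characteristic varieties of $P$. The system $P(D)\vf=\psi$ is solvable in
$[\ce]_u$ exactly when finitely many compatibility conditions hold, and every
solution of $P(D)\vf=0$ is an absolutely convergent series of exponential
polynomial solutions. For square integrable kernels we also solve the system
in the Malliavin--Sobolev spaces $\D^{s,2}$, with a finite loss of
derivatives. Finally, we give a second order equation whose right side is
smooth in Malliavin's sense and which has no solution in $L^p$ for any $p>2$.
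\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\ce$ be a real Fr\'echet space defined by Hilbertian norms $|\cdot|_p$,
$p=0,1,\dots$, with completions $\ce_p$. We suppose that
\begin{itemize}
\item[(a)] $|\cdot|_p\le\rho|\cdot|_{p+1}$ for a fixed $\rho\in(0,1)$;
\item[(b)] for each $p$, some inclusion $\ce_q\subset\ce_p$ is
Hilbert--Schmidt.
\end{itemize}
Dual norms are written $|\cdot|_{-p}$, and a subscript $c$ means
complexification. Let $\mu$ be the standard Gaussian measure on $\ce'$. An
element of $(L^2)=L^2(\mu)$ and its $S$-transform have expansions
\[
\vf(x)=\sum_n\la:\!x^{\otimes n}\!:,f_n\ra,\qquad
S\vf(\xi)=\lla\vf,:\!e^{\la\cdot,\xi\ra}\!:\rra
=\sum_n\la f_n,\xi^{\otimes n}\ra,\quad \xi\in\ce_c .
\]
The Wick product is defined by $S(\Phi\dm\Psi)=S\Phi\,S\Psi$; see
\cite{kuo}. We call a function on $\ce_c$ \emph{entire} if it is holomorphic
on every finite dimensional subspace.

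Let $u$ be continuous on $[0,\infty)$, with $\inf u=1$, $\log u(x^2)$ convex,
$r^{-1/2}\log u(r)\to\infty$, and $\lim_{r\to\infty}r^{-1}\log u(r)<\infty$.
Put
\[
\ell_u(n)=\inf_{r>0}\frac{u(r)}{r^n},\qquad
u^*(r)=\sup_{s\ge0}\frac{e^{2\sqrt{rs}}}{u(s)},\qquad
w_p(\xi)=u^*\big(|\xi|_p^2\big)^{1/2}.
\]
The norms $\|\vf\|_{p,u}^2=\sum\ell_u(n)^{-1}|f_n|_p^2$ define a nuclear
space $[\ce]_u$ of test functions, a CKS-space \cite{akk,cks}. Its dual
$[\ce]_u^*$ carries the dual norms $\|\cdot\|_{-p,(u)}$. The choice
$u(r)=e^r$ gives the Hida distributions, which were characterized by Potthoff
and Streit \cite{ps}. The general characterization is due to Asai, Kubo and
Kuo \cite[Theorems 3.2, 3.4 and the remarks after them]{akk}.

\begin{fact}\label{fact:akk}
$(1)$ $S$ maps $[\ce]_u^*$ bijectively onto the space $\cM$ of entire
functions $F$ with $|F|\le Kw_p$ for some $K,p$. A subset of $[\ce]_u^*$ is
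bounded if and only if one pair $K,p$ serves for all its elements.

$(2)$ $S$ maps $[\ce]_u$ bijectively onto the space of entire functions $F$
such that $|F(\xi)|\le K_p\,u(|\xi|_{-p}^2)^{1/2}$ for every $p$.
\end{fact}

This is the Paley--Wiener theorem of white noise analysis. In finite
dimensions the Paley--Wiener theorem is the simplest case of the fundamental
principle of Ehrenpreis \cite{eh} and Palamodov \cite{pa}, which decides the
solvability of every system with constant coefficients and describes all its
solutions. Our first aim is to prove this principle on white noise space. The
second is to find out how much of it remains true for random variables of
finite smoothness, which are not analytic.

Let $\cR$ be the ring of polynomials
$\sum_{n\le d}\la\kappa_n,\xi^{\otimes n}\ra$ with arbitrary distribution
kernels $\kappa_n\in(\ce_c^{\hat\otimes n})'$. Let $\cR_0$ and $\cR_\infty$
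be the subrings with $\kappa_n\in\ce_{0,c}^{\hat\otimes n}$ and
$\kappa_n\in\ce_c^{\hat\otimes n}$, respectively. The letter $R$ stands for
any of these three rings. Let $P$ be an $l\times k$ matrix over $R$. For a
row $\Psi$ of generalized functions and a column $\vf$ of test functions,
define $\Psi\dm P$ and $P(D)\vf$ by
\[
S(\Psi\dm P)=(S\Psi)P,\qquad \lla\Psi,P(D)\vf\rra=\lla\Psi\dm P,\vf\rra .
\]
When $\ce=\mathcal S(\mathbb R)$, the entries of $P(D)$ are finite sums of
the integral kernel operators
$\int\kappa(t_1,\dots,t_n)\,\partial_{t_1}\cdots\partial_{t_n}\,dt$. For
instance, $\la\xi,\xi\ra$ gives the Gross Laplacian.

In Sections \ref{sec:2} and \ref{sec:3} we attach two finite objects to $P$
and $R$. Neither depends on $u$.
\begin{itemize}
\item[(1)] A matrix $Q$ over $R$ whose rows generate $\{v\in R^l:vP=0\}$.
\item[(2)] Finitely many pairs $(Z_\nu,B_\nu)$. The \emph{characteristic
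variety} $Z_\nu\subset\ce_c$ is the zero set of a finitely generated prime
ideal of $R$. The \emph{Noetherian operator} $B_\nu$ is a finite sum of maps
$(F_1,\dots,F_k)\mapsto b\,\partial_{\eta_1}\cdots\partial_{\eta_n}F_i$ with
$b\in R$ and $\eta_1,\dots,\eta_n\in\ce_c$.
\end{itemize}
For $\xi\in Z_\nu$ define $e_{\nu,\xi}\in[\ce]_u^k$ by
\[
\lla\Phi,e_{\nu,\xi}\rra=(B_\nu S\Phi)(\xi).
\]
It is obtained by differentiating $:\!e^{\la x,\xi\ra}\!:$ in $\xi$, so it is
a vector of polynomials in $x$ times $e^{\la x,\xi\ra}$.

\begin{theorem}[Fundamental principle]\label{thm:main}
Let $P$ be any $l\times k$ matrix over $\cR$.
\begin{itemize}
\item[(i)] Given $\Phi\in([\ce]_u^*)^k$, the equation $\Psi\dm P=\Phi$ has a
solution $\Psi\in([\ce]_u^*)^l$ if and only if $B_\nu S\Phi=0$ on $Z_\nu$ for
all $\nu$. If such $\Phi$ range over a bounded set, the solutions can be
chosen in a bounded set.
\item[(ii)] For each $p$ there are $q$ and $C$ as follows. If
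$\Phi\in([\ce]_u^*)^k$ and $|B_\nu S\Phi|\le w_p$ on $Z_\nu$ for all $\nu$,
then $\|\Phi-\Psi\dm P\|_{-q,(u)}\le C$ for some $\Psi\in([\ce]_u^*)^l$.
\item[(iii)] Given $\psi\in[\ce]_u^l$, the system $P(D)\vf=\psi$ has a
solution $\vf\in[\ce]_u^k$ if and only if $Q(D)\psi=0$.
\item[(iv)] The solutions of $P(D)\vf=0$ in $[\ce]_u^k$ are exactly the sums
\[
\vf=\sum_n c_n\,e_{\nu_n,\xi_n},\qquad \xi_n\in Z_{\nu_n},\qquad
\sum_n|c_n|\,w_p(\xi_n)<\infty\ \text{ for all }p .
\]
These series converge absolutely in $[\ce]_u^k$.
\end{itemize}
\end{theorem}

For $P=0$, part (ii) reduces to the norm estimate in Fact
\ref{fact:akk}\,(1). Generalized solutions of $P(D)\Phi=\Psi$ are treated in
Theorem \ref{thm:gen}.

For $s\in\mathbb R$, let $\D^{s,2}$ be the Malliavin--Sobolev space with norm
\[
\|\vf\|_s^2=\sum_n(1+n)^s\,n!\,|f_n|_0^2,
\]
and put $\D^{\infty,2}=\bigcap_s\D^{s,2}$. If $P\in\cR_0$ has degree $d$,
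then $P(D)$ maps $\D^{s+d,2}$ continuously into $\D^{s,2}$.

\begin{theorem}\label{thm:sob}
Let $P$ be any $l\times k$ matrix over $\cR_0$. There is a number $N$,
independent of $s$, such that the following hold.
\begin{itemize}
\item[(i)] If $0\le s<\infty$, $\Phi\in(\D^{-s,2})^k$ and $B_\nu S\Phi=0$ on
$Z_\nu$ for all $\nu$, then $\Phi=\Psi\dm P$ with
$\|\Psi\|_{-s-N}\le C_s\|\Phi\|_{-s}$.
\item[(ii)] If $0\le s\le\infty$, $\psi\in(\D^{s+N,2})^l$ and $Q(D)\psi=0$,
then $P(D)\vf=\psi$ has a solution $\vf\in(\D^{s,2})^k$.
\item[(iii)] The $e_{\nu,\xi}$ span a dense subspace of
$\{\vf\in(\D^{\infty,2})^k:P(D)\vf=0\}$.
\end{itemize}
\end{theorem}

The exponent $2$ cannot be increased. Let $\D^\infty$ be the Fr\'echet space
of random variables which, together with their Malliavin derivatives of all
orders, have finite moments of all orders.

\begin{theorem}\label{thm:counter}
Let $\zeta_0,\zeta_1,\ldots\in\ce$ be orthonormal in $\ce_0$, and put
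$x_j=\la x,\zeta_j\ra$. There is $\psi\in\D^\infty$ such that
\[
\frac{\partial\vf}{\partial x_0}
-i\sum_{j\ge1}\frac1{j^2}\frac{\partial^2\vf}{\partial x_j^2}=\psi
\]
has no solution in $\bigcup_{p>2}L^p(\mu)$.
\end{theorem}

\begin{example}
Let $\ce=\mathcal S(\mathbb R)$ and $\Delta_n=\int\partial_t^n\,dt$ for
$1\le n\le m$. On the span of $m$ disjoint translates of a nonnegative bump,
the symbols $\int\xi(t)^ndt$ are multiples of the power sums and have no
common nontrivial zero. They therefore form a regular sequence, whose
relations are generated by the trivial ones. So the system
$\Delta_n\vf=\psi_n$, $1\le n\le m$, is solvable in $[\ce]_u$ if and only if
$\Delta_n\psi_{n'}=\Delta_{n'}\psi_n$ for all $n,n'$.
\end{example}

\begin{example}
Write $\partial_j=\partial/\partial x_j$. The only solution of
$\partial_1\vf=f(x_2)$, $\vf-\partial_2^m\partial_1\vf=x_1f(x_2)$ is
$\vf=x_1f(x_2)+f^{(m)}(x_2)$. Hence a loss of derivatives in Theorem
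\ref{thm:sob} is unavoidable.
\end{example}

In infinite dimensions much is known about a \emph{single} equation, even one
of infinite order. Existence and approximation theorems for entire functions
were proved by Gupta \cite{gu}, Boland \cite{bo}, and Colombeau and Perrot
\cite{cp}. Dwyer \cite{dw1,dw2} solved one polynomial equation in Fock
spaces. Colombeau, Gay and Perrot \cite{cgp} described the solutions of one
homogeneous equation through the zero set of its symbol. A convolution
calculus for white noise functionals is developed in \cite{beo}. We know of
no earlier result of this kind for general systems. For one equation the
quotient $S\Phi/P$ is unique and has only to be estimated. For a system a
quotient must be constructed, and the classical constructions rely on the
Noetherian property and on estimates that depend on the number of variables.

We start from a theorem that Erman, Sam and Snowden \cite{ess} used in their
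proofs of Stillman's conjecture. It implies that $R$ is abstractly a
polynomial ring. This lets us reduce division by an arbitrary matrix to a
Nullstellensatz in which denominators are allowed (Section \ref{sec:3}). We
prove that Nullstellensatz by a residue formula for CKS-spaces (Section
\ref{sec:4}) and by Skoda's theorem for Sobolev spaces (Section
\ref{sec:5}). Section \ref{sec:6} contains the counterexample.

\section{Polynomials in infinitely many variables}\label{sec:2}

We use standard commutative algebra as in \cite{ei}, together with the
following result \cite[Theorem 1.2]{ess}.

\begin{fact}\label{fact:ess}
Let $R$ be a nonnegatively graded commutative algebra whose part of degree
zero is $\C$. Suppose that every nonzero homogeneous element of positive
degree has nonzero image under some homogeneous derivation of negative
degree. Then $R$ is a polynomial ring in a set of homogeneous variables.
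\end{fact}

The derivations $\partial_\eta$, $\eta\in\ce_c$, show that this applies to
our three rings. Fix a set of variables for $R$. A \emph{small subalgebra} is
an algebra $A=\C[g_1,\dots,g_r]$ generated by finitely many of them. The ring
$R$ is a polynomial ring over each $A$ and is the directed union of all $A$.
Thus the finitely generated primes of $R$ are the ideals $\fp R$ with $\fp$ a
prime of some $A$. If the entries of $P$ lie in $A$, then generators of the
relations among its rows over $A$ also generate the relations over $R$. This
gives the finite matrix $Q$.

We write $Z(\cdot)$ for zero sets in $\ce_c$. Let $L\subset\ce_c$ be a
subspace of finite dimension $n$. Let $\Pi$ be the $|\cdot|_0$-orthogonal
projection onto $L$, and let $z_1,\dots,z_n\in R$ be orthonormal coordinates
of $\Pi\xi$. By Taylor's formula $R=R_L[z_1,\dots,z_n]$, where $R_L$ is the
subring of elements invariant under translation by $L$. Let $K_L$ be the
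field of fractions of $R_L$.

\begin{lemma}\label{lem:slice}
Let $f_1,\dots,f_n$ be a regular sequence of forms in $R$. Then there is an
$n$-dimensional subspace $L$ with $L\cap Z(f_1,\dots,f_n)=\{0\}$.
\end{lemma}

\begin{proof}
A subspace that meets $Z=Z(f_1,\dots,f_n)$ only in $0$ has dimension at most
$n$. Choose a maximal one, $L$. If $\xi\notin L$, then $L+\C\xi$ contains a
point of $Z$ outside $L$. By homogeneity, every coset $\xi+L$ meets $Z$.
Hence $(f_1,\dots,f_n)\cap R_L=0$. The $f_i$ therefore generate a proper
ideal in the localization $K_L[z]$ and remain a regular sequence there. It
follows that $n\le\dim L$.
\end{proof}

\begin{definition}
Let $\fp$ be a prime of height $j$ in a small subalgebra $A$. A
\emph{normal system} for $\fp$ is a tuple $H=(H_1,\dots,H_j)$ of elements of
$\fp$ that generate $\fp A_\fp$ and whose leading forms are a regular
sequence.
\end{definition}

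With a normal system we fix three further objects: a $j$-dimensional subspace
$L$ given by Lemma \ref{lem:slice} for the leading forms, the Jacobian
$\delta=\det(\partial H/\partial z)\in R$, and an element
$a\in A\setminus\fp$ with $a\fp\subset(H_1,\dots,H_j)$. Translation does not
change leading forms. Thus for every $\xi$,
\begin{equation}\label{eq:proper}
H:\xi+L\to\C^j\quad\text{is proper, hence finite, open and surjective.}
\end{equation}
For example, $g=(g_1,\dots,g_r)$ is a normal system for the ideal
$(g_1,\dots,g_r)$. In particular $g:\ce_c\to\C^r$ is surjective.

\begin{lemma}\label{lem:normal}
Every prime $\fp$ of $A$ has a normal system. For any normal system,
$\delta\notin\fp R$, and $\fp R+\delta R$ contains a nonzero element of
$R_L$.
\end{lemma}

\begin{proof}
The ideal of leading forms of $\fp$ has height $j$, because passing to the
associated graded ring preserves the dimension of $A/\fp$. So there are
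$f_1,\dots,f_j\in\fp$ whose leading forms are a regular sequence. Let
$h_1,\dots,h_j\in\fp$ generate $\fp A_\fp$. By Nakayama's lemma,
$H_i=f_i^m+h_i$ is a normal system for large $m$.

Now let $H$ be any normal system. We claim that $\fp R\cap R_L=0$. Since $g$
is surjective, there is $\xi\in Z(\fp)$ with $a(\xi)\ne0$. It is an isolated
zero of $H$ on $\xi+L$. Let $\eta\in\ce_c$. By Rouch\'e's theorem, for small
$\tau\in\C$ the coset $\xi+\tau\eta+L$ contains a zero of $H$ at which
$a\neq0$, and such a zero belongs to $Z(\fp)$. Hence an element of
$\fp R\cap R_L$ vanishes at all these points $\xi+\tau\eta$, and so it is
zero.

Consequently $\fp$ generates a prime $\mathfrak n$ of $K_L[z_1,\dots,z_j]$.
It contains a regular sequence of length $j$, so it is maximal, and $H$
generates it locally. Since $K_L$ has characteristic zero, the Jacobian
criterion gives $\delta\notin\mathfrak n$. Thus $1\in\mathfrak n+(\delta)$,
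and we clear denominators.
\end{proof}

A \emph{Jacobian minor} of $g$ is a determinant
$\det(\partial_{\eta_n}g_i)_{i,n\le r}$ with $\eta_1,\dots,\eta_r\in\ce_c$.
It is a form of degree $d=\sum_i(\deg g_i-1)$. The next lemma says that the
critical set of $g$ has infinite codimension. Related finite dimensional
statements are due to Ananyan and Hochster \cite{ah} and, in a probabilistic
form, to Kane \cite{ka}.

\begin{lemma}\label{lem:minors}
If $d=0$, some Jacobian minor of $g$ is a nonzero constant. If $d>0$, there
are regular sequences of Jacobian minors of every length.
\end{lemma}

\begin{proof}
If $d=0$, the $g_i$ are independent linear forms. Let $d>0$, and let
$f_1,\dots,f_n$ be a regular sequence of minors, possibly empty. They lie in
a small subalgebra $A'=\C[g_1,\dots,g_s]$ with $s\ge r$. The associated
primes of $(f_1,\dots,f_n)A'$ are homogeneous, and $R$ is a polynomial ring
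over $A'$. Hence all zero divisors on $R/(f_1,\dots,f_n)$ lie in
$(g_1,\dots,g_s)R$. By Lemma \ref{lem:normal}, some Jacobian minor of
$(g_1,\dots,g_s)$ is outside this ideal. Laplace expansion along its first
$r$ rows gives a Jacobian minor $f_{n+1}$ of $g$ outside the ideal.
\end{proof}

\section{Flatness and Noetherian operators}\label{sec:3}

We work with families of functions, so that algebraic statements will yield
uniform estimates. A family is said to vanish on a set if all its members do.

\begin{definition}
Let $I$ be a set. An $R$-module $M$ of families $(F_\iota)_{\iota\in I}$ of
entire functions is \emph{admissible} if it is stable under all
$\partial_\eta$ and satisfies the following condition.
\begin{itemize}
\item[(N)] Let $H_1,\dots,H_j$ be a normal system for a prime $\fp$ of a
small subalgebra $A$, and let $1\le i\le j$. If $F\in M$ vanishes on
$Z(H_1,\dots,H_i)$, then $bF\in(H_1,\dots,H_i)M$ for some
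$b\in A\setminus\fp$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:flat}
An admissible module $M$ is flat over $R$. For every finitely generated prime
$\fq$ of $R$,
\begin{equation}\label{eq:null}
\fq M=\{F\in M: F=0\text{ on }Z(\fq)\}.
\end{equation}
If $M'\subset M$ is also admissible, then $M/M'$ is flat.
\end{proposition}

\begin{proof}
It suffices to prove flatness over each small subalgebra $A$. We use the
familiar test by regular sequences. Let $H$ be a normal system for a prime
$\fp$ of $A$, and suppose that $H_{i+1}F\in(H_1,\dots,H_i)M$, where
$0\le i<j$. Then $F$ vanishes wherever $H_1=\dots=H_i=0$ and $H_{i+1}\ne0$.
By the openness in \eqref{eq:proper}, it vanishes on all of
$Z(H_1,\dots,H_i)$. Condition (N) now shows that $H_{i+1}$ is injective on
$M_\fp/(H_1,\dots,H_i)M_\fp$. The Koszul complex of $H$ gives
\begin{equation}\label{eq:tor}
\Tor_n^A(A/\fp,M)_\fp=0,\qquad n\ge1 .
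\end{equation}

Suppose that $M$ is not flat. As $A$ has finite global dimension, there is a
largest $n\ge1$ with $\Tor_n^A(\,\cdot\,,M)\ne0$. By prime filtrations,
$T=\Tor_n^A(A/\fp,M)\ne0$ for some prime $\fp$. Each $b\notin\fp$ acts
injectively on $T$, since $\Tor_{n+1}^A(A/(\fp,b),M)=0$. Hence $T_\fp\ne0$,
contrary to \eqref{eq:tor}.

Let $\fq=\fp R$, and let $F\in M$ vanish on $Z(\fp)$. Then $aF$ vanishes on
$Z(H)$, so $baF\in\fp M$ for some $b\notin\fp$. The flat $A/\fp$-module
$M/\fp M$ is torsion free, and \eqref{eq:null} follows. Finally,
\eqref{eq:null} shows that $M'/\fp M'\to M/\fp M$ is injective. Thus
$\Tor_1^A(A/\fp,M/M')=0$ for every $\fp$, and $M/M'$ is flat.
\end{proof}

\begin{theorem}\label{thm:noeth}
For every $l\times k$ matrix $P$ over $R$ there are finitely many pairs
$(Z_\nu,B_\nu)$ of the form described in Section \ref{sec:1}, with
$Z_\nu=Z(\fq_\nu)$ for finitely generated primes $\fq_\nu$, such that the
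following hold for every admissible $M$.
\begin{itemize}
\item[(1)] $F\in M^k$ belongs to $M^lP$ if and only if $B_\nu F=0$ on $Z_\nu$
for all $\nu$.
\item[(2)] Let $M'\subset M$ be admissible and $F\in M^k$. Suppose that for
each $\nu$ there are $b_\nu\in R\setminus\fq_\nu$ and $G_\nu\in M'$ with
$b_\nu B_\nu F=G_\nu$ on $Z_\nu$. Then $F\in(M')^k+M^lP$.
\item[(3)] If $G\in M^l$ and $GP=0$, then $G=G'Q$ for a row $G'$ over $M$.
\end{itemize}
\end{theorem}

\noindent\emph{Remark.} The construction passes through complete
intersections. Bj\"ork \cite{bj} obtains Noetherian operators in this way in
finite dimensions.

\begin{proof}
Part (3) follows from flatness. For the rest, let $A$ contain the entries of
$P$. By primary decomposition, $A^k/A^lP$ embeds in a finite direct sum of
modules, each of finite length over some $A_\fp$. Let $H$ be a normal system
for such a $\fp$, and write $(H^m)=(H_1^m,\dots,H_j^m)$. For large $m$ the
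summand is a module over $\Lambda=A_\fp/(H^m)$. This ring is Artinian and
Gorenstein, so the summand embeds in a finite free $\Lambda$-module.

Put $\fq=\fp R$. The module $\Lambda\otimes_AR$ has a finite filtration by
copies of the domain $(A_\fp/\fp A_\fp)\otimes_AR$, so it embeds in its
localization $R_\fq/(H^m)$. After clearing denominators we obtain finitely
many data $(\fq,H,m,v)$, with $v$ a column in $A^k$, such that the maps
$F\mapsto Fv$ induce an injection
\[
R^k/R^lP\longrightarrow\bigoplus R_\fq/(H^m).
\]
Let $X$ be $M$ or $M/M'$. It is flat. Tensoring, we see that $F\in X^k$ lies
in $X^lP$ if and only if $Fv\in(H^m)X_\fq$ for each of the data.

Fix one of them. Since $\delta\notin\fq$, Cramer's rule gives vector fields
$Y_1,\dots,Y_j$ along $L$, with coefficients in $\delta^{-1}R$, such that
$Y_iH_i=1$ and $Y_iH_n=0$ for $n\ne i$. They act on $X_\fq$ and obey the
Leibniz rule. Let $\Gamma=\{0,\dots,m-1\}^j$. We claim that, for
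$G\in X_\fq$,
\begin{equation}\label{eq:jets}
G\in(H^m)X_\fq\iff Y^\alpha G\in\fq X_\fq\ \text{ for all }\alpha\in\Gamma .
\end{equation}
The forward implication is the Leibniz rule. Conversely, assume the right
side, and suppose that $G\in(H^m)X_\fq+\fq^nX_\fq$, as is true for $n=0$.
Modulo $(H^m)X_\fq$ write
$G\equiv\sum_{\beta\in\Gamma,|\beta|=n}H^\beta G_\beta$. For
$\alpha\in\Gamma$ with $|\alpha|=n$ we have
$Y^\alpha G\equiv\alpha!\,G_\alpha$ modulo $\fq X_\fq$. Thus
$G_\alpha\in\fq X_\fq$, and $n$ can be replaced by $n+1$. Since
$\fq^nR_\fq\subset(H^m)R_\fq$ for large $n$, this proves \eqref{eq:jets}.

As the operators $B_\nu$ take
\[
F\longmapsto\delta^{2|\alpha|}\,Y^\alpha(Fv),\qquad\alpha\in\Gamma,
\]
each with its prime $\fq_\nu=\fq$. Their coefficients lie in $R$. By
flatness, $X/\fq X$ embeds in $X_\fq/\fq X_\fq$. So $F\in X^lP$ if and only
if $B_\nu F\in\fq_\nu X$ for all $\nu$. For $X=M$ this is (1), by
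\eqref{eq:null}. In (2), we have $b_\nu B_\nu F-G_\nu\in\fq_\nu M$ by
\eqref{eq:null}. Hence, for $X=M/M'$, the class of $B_\nu F$ in $X/\fq_\nu X$
is annihilated by $b_\nu$. It is therefore zero, and (2) follows.
\end{proof}

\section{The fundamental principle for CKS-spaces}\label{sec:4}

The next lemma rests on the interpolation formula of Jacobi and Kronecker.
Berenstein and Taylor \cite{bt} used such formulas for complete intersections
in $\C^n$.

\begin{lemma}\label{lem:res}
Let $H$ be a normal system for $\fp$, with associated $L,\delta,a$, and let
$F$ be entire.
\begin{itemize}
\item[(1)] If $F=0$ on $Z(\fp)$, then $aF=\sum_iH_iG_i$ with entire $G_i$.
\item[(2)] There is an entire $G_0$ with $G_0=a\delta F$ on $Z(\fp)$.
\end{itemize}
These functions can be chosen so that, for each norm $|\cdot|=|\cdot|_p$,
$p\in\mathbb Z$, in which $H$ and $a$ are continuous,
\begin{equation}\label{eq:dom}
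|G_i(\xi)|\le C(1+|\xi|)^C
\sup\big\{|F(\eta)|:\eta\in W,\ |\eta|\le C(1+|\xi|)\big\}.
\end{equation}
Here $W=\ce_c$ in $(1)$, $W=Z(\fp)$ in $(2)$, and $C$ is independent of $F$
and $\xi$.
\end{lemma}

\begin{proof}
We may assume $j\ge1$. For $z\in L\cong\C^j$ write
$H(\xi+z)-H(\xi)=T(\xi,z)z$, where
$T(\xi,z)=\int_0^1(\partial H/\partial z)(\xi+\tau z)\,d\tau$. For
$t\in\C^j$ put
\begin{equation}\label{eq:res}
\wt F(\xi,t)=\sum_{z\in L:\ H(\xi+z)=t}
\frac{F(\xi+z)\det T(\xi,z)}{\delta(\xi+z)} .
\end{equation}
At a multiple root, the term means the Grothendieck residue of
$F\det T\,dz$ with respect to $H-t$. We need three standard properties
\cite[Chapter 5, \S1]{gh}. The sum of the residues is holomorphic in the
parameters, so $\wt F$ is entire. A residue vanishes if its numerator lies in
the local ideal of the denominators. The residue of $f\delta\,dz$ is the
value of $f$ times the multiplicity of the root.

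Suppose that $t=H(\xi)$ is a regular value of $H$ on $\xi+L$. A root $z\ne0$
satisfies $T(\xi,z)z=0$ and contributes nothing, while $z=0$ contributes
$F(\xi)$. Such $\xi$ are dense in each coset of $L$. Therefore
$\wt F(\xi,H(\xi))=F(\xi)$ everywhere, and
\begin{equation}\label{eq:div}
F(\xi)=\wt F(\xi,0)+\sum_iH_i(\xi)\int_0^1
\frac{\partial\wt F}{\partial t_i}\big(\xi,\tau H(\xi)\big)\,d\tau .
\end{equation}

Let $d_i=\deg H_i$. For a suitable $c$, the polydisc
$\Omega=\{t:|t_i|\le c(1+|\xi|)^{d_i}\}$ contains the unit neighborhood of
the segment $[0,H(\xi)]$. The difference between $H_i(\xi+z)$ and the leading
form of $H_i$ at $z$ is $O\big((1+|\xi|)(1+|\xi|+|z|)^{d_i-1}\big)$. Since
the leading forms have no common zero on $L\setminus\{0\}$, the condition
$H(\xi+z)\in\Omega$ forces $|z|\le C(1+|\xi|)$. There are at most
$d_1\cdots d_j$ terms in \eqref{eq:res}. The Schwarz inequality and a change
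of variables give
\[
\int_\Omega|\wt F(\xi,t)|^2dt\le
d_1\cdots d_j\int_{|z|\le C(1+|\xi|)}|F(\xi+z)\det T(\xi,z)|^2dz .
\]
By Cauchy's estimates, the integrals in \eqref{eq:div} satisfy
\eqref{eq:dom} with $W=\ce_c$.

For (1), apply \eqref{eq:div} to $aF$. We must show that
$\wt{aF}(\xi,0)=0$. By Lemma \ref{lem:normal} there is a nonzero
$b\in(\fp R+\delta R)\cap R_L$, and it suffices to consider $\xi$ with
$b(\xi)\ne0$. A root of $H$ in $(\xi+L)\cap Z(\fp)$ is then simple, and $F$
vanishes there. At a root outside $Z(\fp)$ some element of $\fp$ is
invertible, so $a$ lies in the local ideal of $H$. Thus all the residues
vanish.

For (2), take $G_0=\wt{a\delta F}(\cdot,0)$. By \eqref{eq:div} it equals
$a\delta F$ on $Z(H)$. Moreover, $G_0(\xi)$ is the sum of
$(aF)(\xi+z)\det T(\xi,z)$ over the roots of $H(\xi+z)$, counted with
multiplicity. Since $a=0$ at the roots outside $Z(\fp)$, we get
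\eqref{eq:dom} with $W=Z(\fp)$.
\end{proof}

The function
$\theta(x)=\frac12\log u^*(x^2)=\sup_{y\ge0}\{xy-\frac12\log u(y^2)\}$ is
increasing, convex and superlinear. In particular
$\theta(c+cx)\le\frac12\theta(2c)+\frac12\theta(2cx)$. By condition (a), for
all $p\ge0$ and $c\ge1$ there are thus $q$ and $C$ with
\begin{equation}\label{eq:w}
(1+|\xi|_p)^c\,w_p(\eta)\le Cw_q(\xi)\qquad
\text{whenever }|\eta|_p\le c(1+|\xi|_p).
\end{equation}
Let $\cM^I$ be the module of all families in $\cM$. Let $\cM_b^I$ consist of
those with $\sup_\iota|F_\iota|\le Kw_p$ for some $K,p$.

\begin{lemma}\label{lem:adm}
$\cM^I$ and $\cM_b^I$ are admissible over $\cR$, and $S[\ce]_u$ is admissible
over $\cR_\infty$.
\end{lemma}

\begin{proof}
Each of these modules is preserved by operations that satisfy
\eqref{eq:dom}. For the first two this follows from \eqref{eq:w}. For the
third, \eqref{eq:dom} is available in every norm $|\cdot|_{-p}$, and we may
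take $u$ increasing \cite[Lemma 3.1]{akk}. Given $p$, choose $q$ with
$C\rho^{q-p}\le1/4$, and apply to $F$ the bound of Fact
\ref{fact:akk}\,(2) with index $q$. The bound with index $p$ for $G_i$ then
follows from $u(x^2/4)\le u(x^2)^{1/2}$ and $(1+x)^C=O(u(x^2)^{1/4})$. In
particular, the modules are stable under differentiation and under
multiplication by polynomials.

To verify (N), let $\fp_i=A\cap(H_1,\dots,H_i)A_\fp$. This is a prime with
normal system $H_1,\dots,H_i$, and $b\fp_i\subset(H_1,\dots,H_i)$ for some
$b\in A\setminus\fp$. Apply Lemma \ref{lem:res}\,(1) to $\fp_i$, with $a=b$.
\end{proof}

To pass to the differential equations we use \cite[26.1]{mv}.

\begin{fact}\label{fact:surj}
A continuous linear map $T:X\to Y$ of Fr\'echet spaces is surjective if and
only if the preimage under $T':Y'\to X'$ of every bounded set is bounded.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
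(i) Apply Theorem \ref{thm:noeth}\,(1) to $\cM_b^I$, and use Fact
\ref{fact:akk}.

(ii) Let $I$ be the set of all $F\in\cM^k$ with $|B_\nu F|\le w_p$ on $Z_\nu$
for all $\nu$. Consider the family $\mathbf F=(F)_{F\in I}\in(\cM^I)^k$. By
Lemma \ref{lem:res}\,(2) and \eqref{eq:w}, for each $\nu$ the family
$a\delta B_\nu\mathbf F$ agrees on $Z_\nu$ with an element of $\cM^I_b$. Here
$a\delta\notin\fq_\nu$. Theorem \ref{thm:noeth}\,(2) gives
$\mathbf F\in(\cM_b^I)^k+(\cM^I)^lP$, which is (ii) by Fact \ref{fact:akk}.

(iii) Since $QP=0$, the operator $T=P(D)$ maps $[\ce]_u^k$ into the Fr\'echet
space $Y=\ker Q(D)$. By the Hahn--Banach theorem, any $y'\in Y'$ is the
restriction of some $\Psi\in([\ce]_u^*)^l$, and $T'y'=\Psi\dm P$. Let $T'y'$
range over a bounded set. By (i), $\Psi\dm P=\Psi_1\dm P$ with $\Psi_1$ in a
bounded set. By Theorem \ref{thm:noeth}\,(3), $\Psi-\Psi_1=\Psi'\dm Q$, which
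annihilates $Y$. So $y'=\Psi_1|_Y$ ranges over a bounded set, and Fact
\ref{fact:surj} applies.

(iv) Let $X$ be the Fr\'echet space of functions $c$ on the disjoint union of
the $Z_\nu$ such that $\sum|c(\nu,\xi)|w_p(\xi)<\infty$ for all $p$. By (i),
$P(D)e_{\nu,\xi}=0$. By Fact \ref{fact:akk} and Lemma \ref{lem:adm}, for each
$p$ there are $q,C$ with
\[
\|e_{\nu,\xi}\|_{p,u}=\sup_{\|\Phi\|_{-p,(u)}\le1}|B_\nu S\Phi(\xi)|
\le Cw_q(\xi).
\]
Hence $Tc=\sum c(\nu,\xi)e_{\nu,\xi}$ converges absolutely and defines a
continuous map of $X$ into $Y=\ker P(D)$. If $y'=\Phi|_Y$, then $T'y'$ is the
function $(\nu,\xi)\mapsto B_\nu S\Phi(\xi)$. Let $T'y'$ range over a bounded
set. Then $|B_\nu S\Phi|\le Kw_p$ on $Z_\nu$, with fixed $K,p$. Every
$\Psi\dm P$ annihilates $Y$, so by (ii) $y'$ ranges over a bounded set. Thus
$T$ is surjective. Each $c\in X$ has countable support, and (iv) follows.
\end{proof}

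If $P$ has entries in $\cR_\infty$, Wick multiplication by $P$ is continuous
on test functions by the closed graph theorem. Its transpose extends $P(D)$
to generalized functions.

\begin{theorem}\label{thm:gen}
Let $P$ be an $l\times k$ matrix over $\cR_\infty$ and let
$\Psi\in([\ce]_u^*)^l$. The system $P(D)\Phi=\Psi$ has a solution
$\Phi\in([\ce]_u^*)^k$ if and only if $Q(D)\Psi=0$. The $e_{\nu,\xi}$ span a
dense subspace of the space of generalized solutions of $P(D)\Phi=0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:noeth} to $S[\ce]_u$. The range of
$\dm\,P:[\ce]_u^l\to[\ce]_u^k$ is the annihilator of the $e_{\nu,\xi}$, so it
is closed. Its kernel is the range of $\dm\,Q$. The closed range theorem for
Fr\'echet spaces gives the first assertion. The bipolar theorem and the
reflexivity of $[\ce]_u$ give the second.
\end{proof}

\section{Division and existence theorems in Sobolev spaces}\label{sec:5}

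In this section $R=\cR_0$. Let $\cF^s=S\D^{s,2}$, with the transported norm.
For $b\in\cR_0$ and $\eta\in\ce_c$, the chaos expansion gives
\begin{equation}\label{eq:mult}
\|bF\|_s\le C\|F\|_{s+\deg b},\qquad \|\partial_\eta F\|_s\le C\|F\|_{s+1}.
\end{equation}
Estimate \eqref{eq:dom} dilates the variable, which costs a factor $C^n$ on
the $n$-th chaos. Here we can afford only a power of $n$. We prove (N) with
the help of two other results, from \cite[Th\'eor\`eme 1]{sk} and
\cite[Main Theorem 0.2]{dk}.

\begin{fact}[Skoda]\label{fact:skoda}
Let $n\ge j$, let $\phi$ be plurisubharmonic on $\C^n$, and let
$F,H_1,\dots,H_j$ be entire. If the right side below is finite, then
$F=\sum H_iG_i$ with entire $G_i$ such that
\[
\int|G|^2|H|^{1-2j}e^{-\phi}\le(2j-1)\int|F|^2|H|^{-1-2j}e^{-\phi}.
\]
\end{fact}

\begin{fact}[Demailly--Koll\'ar]\label{fact:dk}
Let plurisubharmonic functions $\phi_m$ on $\C^n$ converge to a
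plurisubharmonic $\phi$ in $L^1_{\rm loc}$. Suppose that $e^{-c'\phi}$ is
integrable near a compact set, and let $0<c<c'$. Then
$e^{-c\phi_m}\to e^{-c\phi}$ in $L^1$ on a neighborhood of that set.
\end{fact}

Fix a small subalgebra $A=\C[g_1,\dots,g_r]$, elements $H_1,\dots,H_j\in A$
with $j\ge1$, and a nonzero $j\times j$ minor $\Delta\in A$ of
$\partial H/\partial g$. Put $K=24j-8$, and let $d$ be as in Lemma
\ref{lem:minors}. If $d>0$, choose a regular sequence $f=(f_1,\dots,f_n)$ of
Jacobian minors of $g$ with $2n>dK$, and a subspace $L_1$ for it as in Lemma
\ref{lem:slice}. If $d=0$, let $f$ be a nonzero constant minor and $L_1=0$.

From now on $L$ is a finite dimensional subspace that contains $L_1$ and all
the directions occurring in the minors $f$. Define
\[
\omega(\xi)=2+|\Pi\xi|_0^2+\sum_{i,\alpha}|\partial_z^\alpha g_i(\xi)|^2,
\qquad \varepsilon(\xi)=\frac1{3\omega(\xi)} .
\]
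The function $\log\omega$ is plurisubharmonic. By Taylor's formula,
\begin{equation}\label{eq:omega}
\omega(\xi+z)\le C_0\,\omega(\xi),\qquad z\in L,\ |z|_0\le1 .
\end{equation}

\begin{lemma}\label{lem:local}
There is an integer $N$ such that, for every entire $F$ vanishing on $Z(H)$
and every $\xi\in\ce_c$,
\[
\int_{|z|<\varepsilon(\xi)}\frac{|\Delta|^K|F|^2}{|H|^{2j+1}}(\xi+z)\,dz\le
\omega(\xi)^N\int_{|z|<3\varepsilon(\xi)}|F(\xi+z)|^2dz ,
\]
where the integrals are taken in $L$.
\end{lemma}

\begin{proof}
All functions are evaluated at $\xi+z$ with $z\in L$, $|z|\le1$. We write
$X\lesssim Y$ if $X\le\omega(\xi)^NY$ for some $N$ independent of $\xi,z,F$.
The coefficients of $g,H,\Delta,f$ as polynomials in $z$ are $\lesssim1$. Let
$J=|dH_1\wedge\dots\wedge dH_j|$, with differentials taken along $L$. After
reordering the $g_i$,
\[
dH_1\wedge\dots\wedge dH_j\wedge dg_{j+1}\wedge\dots\wedge dg_r
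=\pm\Delta\;dg_1\wedge\dots\wedge dg_r .
\]
Therefore
\begin{equation}\label{eq:J}
|\Delta|\,|f|\lesssim J\lesssim1 .
\end{equation}

First we show that
\begin{equation}\label{eq:moments}
\int_{|z|<1}|f|^{-K}dz\lesssim1,\qquad
\int_{|z|<1}|H|^{\frac12-2j}J^2\,dz\lesssim1 .
\end{equation}
The first bound is trivial if $d=0$. If $d>0$, then $|f(y)|\ge c|y|^d$ for
$y\in L_1$, and $dK<2n$. By Fact \ref{fact:dk}, the integral of $|f+h|^{-K}$
over the unit ball of $L_1$ is bounded uniformly over polynomial maps $h$ of
degree less than $d$ with sufficiently small coefficients. The map
$y\mapsto\lambda^{-d}f(\xi+\lambda y)$ has this form when $\lambda$ is a
large fixed power of $\omega(\xi)$. Hence
\[
\int_{y\in L_1,\,|y|<1}|f(\xi+y)|^{-K}dy\le C\lambda^{2n-dK}\lesssim1 .
\]
Fubini's theorem and \eqref{eq:omega} give the first bound. In particular,
$g$ is a submersion almost everywhere on $\xi+L$, so $\Delta$, $H$ and $J$
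are nonzero almost everywhere there.

For the second bound, note that $J^2$ is the sum of the squared moduli of the
$j\times j$ minors of $\partial H/\partial z$. For each minor, freeze the
other coordinates and substitute $t=H$. B\'ezout's theorem bounds the number
of nondegenerate preimages of each $t$. Moreover $|t|\lesssim1$, and
$|t|^{1/2-2j}$ is locally integrable on $\C^j$. This proves
\eqref{eq:moments}.

Next put $E^2=\int_{|z|<3\varepsilon(\xi)}|F|^2dz$. Cauchy's estimates give
$|F|+|dF|\lesssim E$ for $|z|\le2\varepsilon(\xi)$. We claim that
\begin{equation}\label{eq:newton}
|F|\lesssim E\,|H|\,J^{-2}\qquad\text{for }|z|<\varepsilon(\xi),\ J\neq0 .
\end{equation}
It suffices to treat points where $|H|J^{-2}\le\omega(\xi)^{-N}$, with $N$
large and fixed. At such a point choose $j$ coordinates for which the
Jacobian matrix $T$ of $H$ satisfies $\|T^{-1}\|\lesssim1/J$. In these
coordinates consider $y\mapsto y-T^{-1}H(\xi+z+y)$ on the ball of radius
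$2\|T^{-1}\|\,|H(\xi+z)|$. Both this radius and the derivative of the map are
$\lesssim|H|J^{-2}$. For large $N$, the radius is therefore at most
$\varepsilon(\xi)$, and the map is a contraction of the ball with constant
$1/2$. Its fixed point is a zero of $H$, hence of $F$. The bound on $dF$ now
gives \eqref{eq:newton}.

Finally, by separating the cases $|H|\le J^{12}$ and $|H|>J^{12}$, we get
\[
|H|^{1-2j}J^{-4}\le|H|^{\frac12-2j}J^2+J^{-K}.
\]
By \eqref{eq:newton} and \eqref{eq:J}, the integrand on the left in the lemma
is thus $\lesssim E^2\big(|H|^{1/2-2j}J^2+|f|^{-K}\big)$. Now apply
\eqref{eq:moments}.
\end{proof}

\begin{proposition}\label{prop:sob}
There is $N$ with the following property for all $s\ge1$. If $F\in\cF^{-s}$
vanishes on $Z(H)$, then $\Delta^{K/2}F=\sum_iH_iG_i$ with
$\|G_i\|_{-s-N}\le C_s\|F\|_{-s}$.
\end{proposition}

\noindent\emph{Remark.} We express the Sobolev norm as an average of Gaussian
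integrals, as in the characterization of $\D^{s,2}$ by Bock and Grothaus
\cite{bg}. The additional point is that the resulting weight is
plurisubharmonic.

\begin{proof}
Let $V$ be a finite dimensional subspace with $L\subset V\subset\ce_c$. We
extend functions on $V$ by composing with the orthogonal projection onto $V$.
Below, constants are independent of $V$, and the exponents $N,N_1,N_2$ are
also independent of $s$. Put
\[
\sigma(\xi)=\int_0^1\tau^{s-1}\,(e^\tau/\pi)^{\dim V}
\exp\big(-e^\tau|\xi|_0^2\big)\,d\tau,\qquad\xi\in V .
\]
Forms of different degrees are orthogonal with respect to $\sigma$. If $G$ is
entire on $V$, with homogeneous parts $G^{(m)}$, then
\begin{equation}\label{eq:beta}
\int_V|G|^2\sigma=\sum_m\beta_m\|G^{(m)}\|_0^2,\qquad
\beta_m=\int_0^1\tau^{s-1}e^{-m\tau}d\tau\asymp(1+m)^{-s}.
\end{equation}
The integrand defining $\sigma$ is log-concave in $(\tau,x)$, where
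$x=\log|\xi|_0^2$. Marginals of log-concave functions are log-concave
\cite{pr}. So $-\log\sigma$ is a convex increasing function of $x$, and hence
plurisubharmonic.

If $z\in L$ and $|z|_0\le3\varepsilon(\xi)$, then
$\big||\xi+z|_0^2-|\xi|_0^2\big|\le2$. Thus $\sigma(\xi+z)/\sigma(\xi)$ lies
between absolute positive constants. Multiply the inequality of Lemma
\ref{lem:local} by $\sigma(\xi)\omega(\xi)^{-N}$ and integrate over
$\xi\in V$. By \eqref{eq:omega}, the condition
$|z|_0<\varepsilon(\xi+z)/C_0$ implies $|z|_0<\varepsilon(\xi)$. Fubini's
theorem and \eqref{eq:beta} therefore yield
\[
\int_V|\Delta|^K|F|^2|H|^{-2j-1}\omega^{-N-2\dim L}\,\sigma
\le C\int_V|F|^2\sigma\le C_s\|F\|_{-s}^2 .
\]
Since $|H|$ is bounded by a power of $\omega$, Fact \ref{fact:skoda} gives
entire functions $G_i$ on $V$ and an integer $N_1$ with
\[
\Delta^{K/2}F=\sum_iH_iG_i\ \text{ on }V,\qquad
\int_V|G|^2\omega^{-N_1}\sigma\le C_s\|F\|_{-s}^2 .
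\]

The function $\omega^{N_1}$ is a finite sum of squared moduli of forms in
$\cR_0$. By \eqref{eq:mult} and \eqref{eq:beta},
\[
\int_V|G^{(m)}|^2\omega^{N_1}\sigma\le C(1+m)^{N_2}\beta_m\|G^{(m)}\|_0^2 .
\]
Apply the Schwarz inequality to
$\beta_m\|G^{(m)}\|_0^2=\int_VG\cdot\overline{G^{(m)}}\,\sigma$. The result is
\[
\beta_m\|G^{(m)}\|_0^2\le C_s(1+m)^{N_2}\|F\|_{-s}^2,
\]
and so $\|G\|_{-s-N_2-2}\le C_s\|F\|_{-s}$.

Let $V$ run through an increasing sequence with dense union, and take a weak
limit point of the $G$ in $(\cF^{-s-N_2-2})^j$. Point evaluations are
continuous, so the identity holds for the limit on the union of the $V$. By
continuity it holds on $\ce_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
As $N$ may be increased by one, it suffices to consider $s\ge1$. Let $I$ be a
set with given numbers $s_\iota\ge1$. Let $M$ consist of the families
$(F_\iota)$ for which there is an $N\ge0$ such that
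\[
\sup\{\|F_\iota\|_{-s-N}:s_\iota=s\}<\infty\qquad\text{for every }s\ge1 .
\]
By \eqref{eq:mult}, this is an $\cR_0$-module stable under differentiation.
If $H$ is a normal system for $\fp$, then $\partial H/\partial g$ has rank
$j$ modulo $\fp$, by Lemma \ref{lem:normal} and the chain rule. So its first
$i$ rows have an $i\times i$ minor $\Delta\notin\fp$. Proposition
\ref{prop:sob}, applied to $H_1,\dots,H_i$, proves (N). Thus $M$ is
admissible.

For (i), let $I$ be the set of all pairs $\iota=(s,F)$ with
$F\in(\cF^{-s})^k$, $\|F\|_{-s}\le1$ and $B_\nu F=0$ on $Z_\nu$ for all
$\nu$. Put $s_\iota=s$, and apply Theorem \ref{thm:noeth}\,(1) to the family
$F_\iota=F$. In the same way, Theorem \ref{thm:noeth}\,(3) shows, for a
possibly larger $N$, that
\begin{equation}\label{eq:rel}
G\in(\cF^{-s})^l,\ GP=0\quad\Longrightarrow\quad
G=G'Q\ \text{ with }\|G'\|_{-s-N}<\infty .
\end{equation}

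For (ii), first let $s<\infty$, and let $\psi\in(\D^{s+2N+\deg Q,2})^l$
satisfy $Q(D)\psi=0$. Let $\Psi\in(L^2)^l$ have a finite chaos expansion. By
(i), $\Psi\dm P=\Psi_1\dm P$ with
$\|\Psi_1\|_{-s-N}\le C_s\|\Psi\dm P\|_{-s}$. By \eqref{eq:rel},
$\Psi-\Psi_1=\Psi'\dm Q$ with $\|\Psi'\|_{-s-2N}<\infty$, and this
annihilates $\psi$. Hence
\[
|\lla\Psi,\psi\rra|=|\lla\Psi_1,\psi\rra|
\le C_s\|\psi\|_{s+N}\|\Psi\dm P\|_{-s}.
\]
The Riesz theorem gives $\vf\in(\D^{s,2})^k$ with
$\lla\Psi\dm P,\vf\rra=\lla\Psi,\psi\rra$ for all such $\Psi$. This means
that $P(D)\vf=\psi$, so (ii) holds with $2N+\deg Q$ in place of $N$. For
$s=\infty$ the proof of Theorem \ref{thm:main}\,(iii) applies unchanged,
using (i) and \eqref{eq:rel}.

Finally, by (i), a continuous functional on $(\D^{\infty,2})^k$ that vanishes
on all $e_{\nu,\xi}$ has the form $\Psi\dm P$. It therefore vanishes on
$\ker P(D)$, and the Hahn--Banach theorem gives (iii).
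\end{proof}

\section{Failure of the existence theorem in $L^p$}\label{sec:6}

The Schr\"odinger group preserves the $L^2$-norm of a periodic function of
modulus one, but it can lower its $L^{p'}$-norm for $p'<2$. In $n$ variables
this effect is exponential in $n$, whereas any fixed number of derivatives
costs only a power of $n$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $\xi_j=\la\xi,\zeta_j\ra$ and $\lambda(\xi)=\sum_{j\ge1}j^{-2}\xi_j^2$.
The symbol of the equation is $P=\xi_0-i\lambda\in\cR_0$. Write
$e^{i\cos y}=\sum_{m\in\mathbb Z}c_me^{imy}$, where $c_m=O(2^{-|m|})$, and
set
\[
v(t,y)=\sum_mc_me^{imy+im^2t}.
\]
For normalized measure on the circle, $\|v(t)\|_{L^2}=1$. Since
$\partial_tv=-i\partial_y^2v$, we have $\partial_t|v|^2=-2\cos y$ at $t=0$.
So there is $t_0\le1/4$ such that $|v(t,\cdot)|$ is not constant for
$0<|t|\le t_0$. For these $t$,
\begin{equation}\label{eq:less}
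\|v(t)\|_{L^{p'}}<1,\qquad 1\le p'<2 .
\end{equation}

Let $\gamma_s(y)=(2\pi s)^{-1/2}e^{-y^2/2s}$ and $\gamma=\gamma_1$. For
$|t|\le t_0$ and $j\ge1$ define
\[
a_j(t,y)=\sum_{|m|\le j}c_me^{ijmy+im^2t}\,
\frac{\gamma_{1-2it/j^2}(y+2mt/j)}{\gamma(y)},\qquad
b_j(t,y)=\frac{\gamma_{1-2it/j^2}(y)}{\gamma(y)} .
\]
Both $\gamma a_j$ and $\gamma b_j$ solve
$\partial_th=-ij^{-2}\partial_y^2h$. The quotients in $a_j$ are uniformly
bounded in $L^2(\gamma)$. For fixed $m$ they tend to $1$ there as
$j\to\infty$, uniformly in $t$. Hence $a_j(t,y)-v(t,jy)\to0$ in
$L^2(\gamma)$. The law of $jy$ modulo $2\pi$ tends to the uniform law in
total variation, so
\begin{equation}\label{eq:conv}
\|a_j(t)\|_{L^{p'}(\gamma)}\longrightarrow\|v(t)\|_{L^{p'}}
\qquad\text{uniformly in }t .
\end{equation}
Moreover, $b_j(t)$ has mean $1$ and
$\|b_j(t)\|^2_{L^2(\gamma)}=(1-4t^2/j^4)^{-1/2}$. Therefore
\[
\Xi_n(t)=\prod_{n<j\le2n}a_j(t,x_j)\prod_{j\ge1,\ j\notin(n,2n]}b_j(t,x_j)
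\]
converges in $(L^2)$, and the second product is bounded in $(L^2)$ uniformly
in $n$ and $t$.

The differential equation gives $S\Xi_n(t)=e^{-it\lambda}S\Xi_n(0)$, where
$S\Xi_n(0)$ is a finite linear combination of exponentials of linear forms.
For complex $t$ with $|t|<1/3$, this function stays bounded in $\cF^0$ even
after the dilation $\xi\mapsto\frac{11}{10}\xi$. Hence $\Xi_n(t)$ is analytic
in $t$ with values in $\D^{2,2}$. Choose $\chi\in C_c^\infty(-t_0,t_0)$ equal
to $1$ near $0$, and put
\[
\Psi_n=\chi(x_0)\,\gamma(x_0)^{-1}\,\Xi_n(x_0)\in\D^{2,2}.
\]
Then $S\Psi_n=e^{-\xi_0^2/2}\,S\Xi_n(0)\int\chi(t)e^{tP}dt$. Integration by
parts gives
\[
\Psi_n\dm P=-\chi'(x_0)\,\gamma(x_0)^{-1}\,\Xi_n(x_0).
\]
The support of $\chi'$ is compact and does not contain $0$. By
\eqref{eq:less}, \eqref{eq:conv} and independence, for each $p'\in[1,2)$
there are $C$ and $\vartheta<1$ with
\begin{equation}\label{eq:decay}
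\|\Psi_n\dm P\|_{L^{p'}(\mu)}\le C\vartheta^n .
\end{equation}

Next let $I_j(t)=\int e^{-i\cos jy}a_j(t,y)\gamma(y)\,dy$. We have
$I_j(0)=1+O(2^{-j})$. The equation for $\gamma a_j$ and two integrations by
parts show that $I_j'(t)=O(1)$, uniformly in $j$ and $t$. Take
$\beta\in C_c^\infty(\mathbb R)$ with integral $1$, and put
\[
\psi_n=n^2\beta(n^2x_0)\prod_{n<j\le2n}e^{-i\cos jx_j}.
\]
Every continuous seminorm of $\psi_n$ in $\D^\infty$ grows at most
polynomially in $n$, and
\begin{equation}\label{eq:pair}
\lla\Psi_n,\psi_n\rra
=\int n^2\beta(n^2t)\,\chi(t)\prod_{n<j\le2n}I_j(t)\,dt\longrightarrow1 .
\end{equation}

Suppose that every $\psi\in\D^\infty$ equals $P(D)\vf$ for some
$\vf\in L^p(\mu)$, where $p>2$ may depend on $\psi$. Then
$\lla\Psi_n,\psi\rra=\lla\Psi_n\dm P,\vf\rra$ decays exponentially, by
\eqref{eq:decay}. By the Banach--Steinhaus theorem, the functionals
$e^{\sqrt n}\Psi_n$ are equicontinuous on $\D^\infty$. Hence
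$e^{\sqrt n}\lla\Psi_n,\psi_n\rra$ grows at most polynomially, which
contradicts \eqref{eq:pair}.
\end{proof}

\end{document}
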